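\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\def\bP{\mathbb{P}}
\def\bC{\mathbb{C}}
\def\cO{\mathcal{O}}
\def\cM{\mathcal{M}}
\def\cR{\mathcal{R}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\coker}{coker}

\title{General curves on general Fano hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine when a general curve of genus $g$ has a non-degenerate, unobstructed map of degree $d$ to a general Fano hypersurface of degree $k\ge5$ in $\bP^r$. It is necessary and sufficient that the Brill-Noether number and the expected dimension be non-negative. For cubics and quartics of dimension at least 4, we prove the same when $d\ge g+r$, which settles all but finitely many pairs $(g,d)$ in each dimension. This extends Lian's existence theorem for quadrics to hypersurfaces of higher degree.
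\end{abstract}

\maketitle

\section{Introduction}

\subsection{Existence}

We work over $\bC$. Curves are connected, projective, and at worst nodal. A map from a curve to a hypersurface $X\subset\bP^r$ is \emph{non-degenerate} if its image spans $\bP^r$. A map $f\colon C\to X$ is \emph{unobstructed} if $X$ is smooth along its image and $H^1(C,f^*T_X)=0$.

\begin{question}
Let $X\subset\bP^r$ be a general hypersurface of degree $k$, and let $C$ be a general curve of genus $g$. For which $d$ is there a non-degenerate, unobstructed map $C\to X$ of degree $d$?
\end{question}

The Brill-Noether theorem \cite{gh} imposes the condition
\[
\rho(g,r,d):=g-(r+1)(g-d+r)\ge0.
\]
For quadrics with $r\ge4$, Lian \cite{lian} gave a complete answer: such a map exists exactly when $\rho\ge0$ and $d\ge g+\lfloor r/2\rfloor+1$. Our main result carries this theorem over to the other Fano degrees.

\begin{theorem}\label{thm:main}
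Let $r\ge5$ and $3\le k\le r$. Let $g\ge0$ and $d$ be integers, and if $k\in\{3,4\}$, assume that $d\ge g+r$. Let $(C,X)$ be a general pair, consisting of a curve of genus $g$ and a hypersurface of degree $k$ in $\bP^r$. Then there is a non-degenerate, unobstructed map $f\colon C\to X$ of degree $d$ if and only if
\[
d\ge\max\left\{\left\lceil\frac{r}{r+1}\cdot g+r\right\rceil,\ \left\lceil\frac{(r-1)(g-1)}{r+1-k}\right\rceil\right\}.
\]
\end{theorem}

Throughout, write $i=r+1-k$ for the index of $X$, and $s=d-g$. The expected dimension of the space of maps $C\to X$ is
\begin{equation}\label{eq:chi}
\chi:=\chi(C,f^*T_X)=id-(r-1)(g-1)=(r-1)(s+1)-(k-2)d.
\end{equation}
The two bounds in Theorem \ref{thm:main} say that $\rho\ge0$ and $\chi\ge0$. Both are necessary, so the content of the theorem is existence. This includes the extreme case $\chi=0$, in which $f$ is rigid. Lian's second bound is equivalent to $\chi\ge\binom{r+1}{2}$, so the two theorems give the same criterion:
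\[
\rho\ge0\quad\text{and}\quad\chi\ge\dim\operatorname{Aut}(X).
\]

For $k\ge3$, the earlier results that we know concern rational curves, or degrees that are large compared with the genus. Mioranci \cite{mioranci} determined the degrees in which $X$ contains a rational curve with balanced restricted tangent bundle. Ran \cite{ran} constructed curves of genus $g\ge1$ whose restricted tangent bundles have an interpolation property that implies unobstructedness. His curves exist for $d\ge4g(r-1)$ when $k=r$, and for infinitely many $d$ when $k<r$. By Theorem \ref{thm:main}, the exact threshold for unobstructed, non-degenerate maps when $k=r$ and $g\ge3$ is $(r-1)(g-1)$. Jovinelly-Lehmann-Riedl \cite[Corollary 1.11]{jlr} showed that, for $k\le r-2$, curves on $X$ deform to free curves once their degree exceeds a quadratic function of $g$.

\begin{remark}
For cubics and quartics, we do not settle the cases with $\rho\ge0$, $\chi\ge0$, and $d<g+r$. There are finitely many of them for each $r$: by \eqref{eq:chi}, they have $g\le(r-1)^2$ if $k=3$, and $g\le\binom{r-1}{2}$ if $k=4$. In every larger genus, Theorem \ref{thm:main} therefore holds for all $d$. We do not treat threefolds, and we make no claim about obstructed maps.
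\end{remark}

\subsection{Hypersurfaces through a general curve}

As in \cite{lian}, we obtain most cases by attaching curves of low genus to a bounded list of base cases, and the main work lies in the base cases. For quadrics, it suffices there to find one smooth quadric through a general curve, since all smooth quadrics are projectively equivalent. Hypersurfaces of higher degree have moduli, and we prove unobstructedness directly.

When $\rho\ge0$, a \emph{general BN-curve} is a general member of the unique component of the space of non-degenerate curves of degree $d$ and genus $g$ in $\bP^r$ that dominates the moduli space of curves.

\begin{theorem}\label{thm:base}
Suppose that $5\le k\le r$, that $\rho\ge0$ and $\chi\ge0$, and that $2d-g+1\le\binom{r+2}{2}$. Let $C\subset\bP^r$ be a general BN-curve, and let $X$ be a general hypersurface of degree $k$ containing $C$. Then the inclusion $C\subset X$ is unobstructed.
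\end{theorem}

We prove this in \S\ref{sec:containing}. The equation of $X$ induces a map $N_{C/\bP^r}\to\cO_C(k)$. We show that every such map arises in this way, and then analyze a general one by a dimension count. Coskun-Riedl \cite{cr} used the strategy of fixing the curve and prescribing this map for rational normal curves.

For $k=3,4$, we instead build the base cases in \S\ref{sec:lines}, by smoothing configurations of coordinate lines. Theorem \ref{thm:main} is deduced in \S\ref{sec:existence}.

\section{Hypersurfaces containing curves}\label{sec:containing}

\subsection{Setup}\label{sec:setup}

Fix $r\ge5$ and $3\le k\le r$. Let $S=\bigoplus S_j=\bC[x_0,\dots,x_r]$, and let $T$ be the tangent bundle of $\bP^r$. For a curve mapping to $\bP^r$, write $L$ for the pullback of $\cO(1)$. The curve is \emph{non-special} if $H^1(L)=0$, and \emph{$j$-normal} if $S_j\to H^0(L^j)$ is surjective. For a smooth curve $C\subset\bP^r$, write $I_C\subset S$ for its ideal and $N$ for its normal bundle. If $C$ is non-special and 2-normal, then its ideal sheaf is 3-regular, so $C$ is $j$-normal for all $j\ge2$. Rational and elliptic normal curves may span proper linear subspaces of $\bP^r$.

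Let $f\colon C\to X=V(F)$ be a map, and let $P\subset C$ be a finite set of smooth points. We call $f$ \emph{unobstructed relative to $P$} if $X$ is smooth along the image and $H^1(f^*T_X(-P))=0$. We use three standard facts.
\begin{enumerate}
\item[(D1)] If $f$ is unobstructed relative to $P$, then it deforms along with any small deformation of $(C,P)$, of $X$, and of the images of the points of $P$ in $X$. It remains unobstructed relative to $P$. In particular, one non-degenerate, unobstructed map from a nodal curve to some hypersurface of degree $k$ proves existence in Theorem \ref{thm:main} for its genus and degree.
\item[(D2)] Let $C_0\to X$ be unobstructed, and let the maps $B_\nu\to X$ be unobstructed relative to $P_\nu$. Gluing the $B_\nu$ along the $P_\nu$ to distinct smooth points of $C_0$ with the same images gives an unobstructed map $f$. This follows from
\[
0\to\textstyle\bigoplus_\nu T_X|_{B_\nu}(-P_\nu)\to f^*T_X\to T_X|_{C_0}\to0.
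\]
\item[(D3)] Suppose that $H^1(f^*T(-P))=0$, that $L^k(-P)$ is globally generated, and that $dF\colon H^0(f^*T(-P))\to H^0(L^k(-P))$ is surjective. Then $f$ is unobstructed relative to $P$.
\end{enumerate}

We also use the following results on a general BN-curve $C\subset\bP^r$, with $r\ge5$.
\begin{itemize}
\item \emph{Brill-Noether theory} \cite{gh,gieseker,eh}. The curve $C$ is smoothly embedded, and $H^1(T|_C)=0$. For every line bundle $A$, the Petri map $H^0(A)\otimes H^0(K_C\otimes A^{-1})\to H^0(K_C)$ is injective. The curve is non-special if $d\ge g+r$, and linearly normal if $d\le g+r$.
\item \emph{Maximal rank} \cite{larson}. Each map $S_j\to H^0(L^j)$ is injective or surjective.
\item \emph{Interpolation} \cite[Theorem 1.4]{lv}. Unless $(d,g,r)=(7,2,5)$ or $(10,6,5)$, we have $H^0(N(-D))=0$ or $H^1(N(-D))=0$ for a general effective divisor $D$ of any degree.
\end{itemize}

\subsection{First-order neighborhoods}

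Part (a) below is \cite[Theorem 3.1]{cr}. Deducing such statements from a free resolution is a known technique; see \cite{wahl,vermeire}.

\begin{lemma}\label{lem:conormal}
Let $C\subset\bP^r$ be a smooth curve. The map
\[
(I_C)_k\to\Hom(N,L^k),\qquad F\mapsto dF,
\]
is surjective in each of the following cases.
\begin{enumerate}
\item[(a)] $C$ is a rational normal curve.
\item[(b)] $k\ge5$, and $C$ is non-special and 2-normal.
\item[(c)] $k\ge5$, $C$ is non-degenerate and projectively normal, and the Petri map of $L$ is injective.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $R_2\to R_1\to R_0\to I_C$ be the start of the minimal free resolution. By regularity, $R_j$ is generated in degrees at most $j+2$ in case (a), and at most $j+3$ in case (b).

The bound $j+3$ also holds in case (c), for $j\le2$. Injectivity of the Petri map implies $H^0(K_C\otimes L^{-2})=0$. By Green's duality theorem \cite{green}, the dual of $\Tor^S_p(S/I_C,\bC)_{p+q}$ is the Koszul homology at the term
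\[
\textstyle\bigwedge^{r-1-p}S_1\otimes H^0(K_C\otimes L^{2-q}).
\]
This term vanishes if $q\ge4$. If $q=3$ and $p\le3\le r-2$, then the differential out of it is injective, because the Petri map is. Taking $p=j+1$ gives the bound.

Let $\cR_j$ be the restriction to $C$ of the sheaf associated with $R_j(k)$. These bundles form a complex, and $\coker(\cR_1\to\cR_0)=N^\vee\otimes L^k$. In each case, $(R_0)_k\to H^0(\cR_0)$ is surjective. The kernel of $\cR_0\to N^\vee\otimes L^k$ is a quotient of $\coker(\cR_2\to\cR_1)$, and $H^1$ is right exact on a curve. It therefore suffices to show that
\begin{equation}\label{eq:H1}
H^1(\cR_2)\to H^1(\cR_1)
\end{equation}
is surjective. The target vanishes, except possibly in case (c) with $k=5$.

In that case, write $R_1=(A_1\otimes S(-4))\oplus R_1'$ and $R_2=(A_2\otimes S(-5))\oplus R_2'$, where $R_1',R_2'$ are generated in lower degrees. The differential induces a map $A_1^\vee\to A_2^\vee\otimes S_1$, and we claim that it is injective. A non-zero element of its kernel gives a surjection $R_1\to S(-4)$ that kills the image of $R_2$. Since $C$ has codimension greater than 2, we have $\Ext^1_S(I_C,S)=0$. The surjection thus factors through $R_1\to R_0$, contradicting minimality.

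By Serre duality, the dual of \eqref{eq:H1} has source $A_1^\vee\otimes H^0(K_C\otimes L^{-1})$. One of its components is
\[
A_1^\vee\otimes H^0(K_C\otimes L^{-1})\to A_2^\vee\otimes S_1\otimes H^0(K_C\otimes L^{-1})\to A_2^\vee\otimes H^0(K_C).
\]
Both arrows are injective, so \eqref{eq:H1} is surjective.
\end{proof}

\subsection{General maps out of the normal bundle}

Let $C\subset\bP^r$ be a smooth curve of genus $g$, on which every line bundle $A$ satisfies $h^0(A)h^1(A)\le g$. Let $P\subset C$ be a finite set, possibly empty, such that $L(-P)$ is globally generated. Put
\[
E=N(-P),\qquad M=L^k(-P),\qquad n=h^0(L(-P)),
\]
and let $W\subset H^0(E)$ be the image of $H^0(T|_C(-P))$.

\begin{lemma}\label{lem:rank}
Let $\beta\ge1$ be an integer such that every subbundle of $E$ has slope at most $\beta$. Assume that:
\begin{enumerate}
\item $\dim W\ge h^0(M)$;
\item $\deg M\ge2\beta+2g-1$;
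\item $g\le(r-3)(n-1)$;
\item either $2\beta\le(r-1)n$, or
\[
2\dim W+(r-3)\bigl((r-1)n+1\bigr)\ge2(r-1)(\beta+1).
\]
\end{enumerate}
Then a general $\phi\in\Hom(N,L^k)=\Hom(E,M)$ maps $W$ onto $H^0(M)$.
\end{lemma}

\begin{proof}
For a non-zero $\xi\in H^0(M)^\vee$, set
\[
W_\xi=\{v\in W\mid\xi(\phi(v))=0\text{ for all }\phi\},\qquad c(\xi)=\dim(W/W_\xi).
\]
The maps $\phi$ for which $\xi$ annihilates $\phi(W)$ form a subspace of codimension $c(\xi)$. It is thus enough to cover the projective space of all $[\xi]$ by finitely many constructible sets, on each of which $c(\xi)$ exceeds the dimension of the set. By (1), the locus $W_\xi=0$ is one such set.

We next describe $W_\xi$ when it is non-zero. Let $v\in H^0(E)$ be non-zero, with divisor of zeros $Z_v$. Then $\cO(Z_v)\subset E$ is a subbundle, so $\deg Z_v\le\beta$. A non-zero map $M\otimes K_C^{-1}\to E/\cO(Z_v)$ would produce a rank 2 subsheaf of $E$ of degree at least $\deg M-2g+2>2\beta$, which is impossible. Serre duality gives $\Ext^1(E/\cO(Z_v),M)=0$, so
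\[
\{\phi(v)\mid\phi\in\Hom(E,M)\}=H^0(M(-Z_v)).
\]

If $Z_1,Z_2$ are effective divisors of degree at most $\beta$, then (2) gives $H^1(M(-\max(Z_1,Z_2)))=0$. Hence
\[
H^0(M(-Z_1))+H^0(M(-Z_2))=H^0(M(-\min(Z_1,Z_2))).
\]
When $W_\xi\ne0$, there is therefore a unique smallest effective divisor $Z$ of degree $z\le\beta$ such that $\xi$ annihilates $H^0(M(-Z))$. Moreover, $W_\xi=W\cap H^0(E(-Z))$. Thus $c(\xi)$ is the rank of $W\to H^0(E|_Z)$. For fixed $Z$, the point $[\xi]$ lies in a projective space of dimension $z-1$.

Let $a\ge1$ be the number of conditions that $Z$ imposes on $H^0(L(-P))$. By the Euler sequence, there are $r-1$ sections of $T(-1)$ whose images form a frame of $N\otimes L^{-1}$ near $Z$. Their products with $H^0(L(-P))$ lie in $W$, so
\begin{equation}\label{eq:c}
c(\xi)\ge(r-1)a.
\end{equation}
We now bound the dimension of the set of $[\xi]$ with given $z$ and $a$.

Suppose that $a<n$. The line bundle $L(-P-Z)$ has $h^0=n-a$ and $h^1\ge z-a$. By (3),
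\[
(n-a)(z-a)\le g\le(r-3)(n-1)\le(r-3)a(n-a),
\]
so $z\le(r-2)a$. The part of $Z$ supported at a suitable set of at most $a$ points already imposes $a$ conditions. This part determines the non-zero subspace $H^0(L(-P-Z))\subset H^0(L(-P))$, and hence determines $Z$ up to finitely many choices. The points $[\xi]$ thus move in dimension at most $a+z-1<(r-1)a\le c(\xi)$.

Suppose that $a=n$. The points $[\xi]$ move in dimension at most $2z-1$. If $2z\le(r-1)n$, then we conclude by \eqref{eq:c}. Otherwise, $2z\ge(r-1)n+1$, and the second alternative in (4) must hold. Twisting $E(-Z)$ down by $\beta+1-z$ further points removes all sections, so
\[
c(\xi)\ge\dim W-(r-1)(\beta+1-z)=2z+\bigl[\dim W+(r-3)z-(r-1)(\beta+1)\bigr].
\]
By (4), this is at least $2z$.
\end{proof}

\subsection{Curves of low genus}

Part (a) of the next statement is close to results of \cite{mioranci}. We derive the form that we need from the preceding lemmas.

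\begin{proposition}\label{prop:low}
Let $B\subset\bP^r$ be a curve with a set $P$ of $m$ distinct points, of one of the following types.
\begin{enumerate}
\item[(a)] $B$ is a rational normal curve of degree $2\le\delta\le r$, with $1\le m\le\delta$ and
\[
i\delta-(r-1)(m-1)\ge\max\{0,3-m\}.
\]
\item[(b)] $k=r$, $m=1$, and $B$ is an elliptic normal curve of degree $r-1$.
\end{enumerate}
Then $B\subset V(F)$ is unobstructed relative to $P$ for a general $F\in(I_B)_k$.
\end{proposition}

\begin{proof}
In both cases $H^1(L(-P))=0$, so $H^1(T|_B(-P))=0$. By (D3) and Lemma \ref{lem:conormal}, it suffices to check the hypotheses of Lemma \ref{lem:rank}.

In case (a), $N\cong\cO_{\bP^1}(\delta+2)^{\oplus(\delta-1)}\oplus\cO_{\bP^1}(\delta)^{\oplus(r-\delta)}$. We have $n=\delta+1-m\ge1$, and we take $\beta=n+1$. Since $h^0(T_B(-P))=\max\{0,3-m\}$, condition (1) is the assumed inequality. Condition (2) reads $(k-2)\delta+m\ge3$, and (3) is clear. Finally, $2\beta\le4n\le(r-1)n$.

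In case (b), $B$ is cut out by quadrics, so $N$ embeds in a direct sum of copies of $L^2$. Take $\beta=2r-3$. We have $n=r-2$ and
\[
\dim W=h^0(M)=\deg M=r^2-r-1\ge4r-5.
\]
This gives (1)--(3). The two sides of the second inequality in (4) differ by $(r-5)((r-1)(r-2)+1)\ge0$.
\end{proof}

\subsection{BN-curves}

\begin{proof}[Proof of Theorem \ref{thm:base}]
Since $k\ge5$ and $\chi\ge0$, we have
\begin{equation}\label{eq:num}
3d\le(r-1)(s+1),\qquad(r-1)(g-1)\le(r-4)d.
\end{equation}
Also $d\ge r$, so $s\ge3$.

By maximal rank, $C$ is 2-normal. If $s\ge r$, then Lemma \ref{lem:conormal}(b) applies. If $s<r$, then $d\le\binom{r+1}{2}\le\dim S_j-\dim S_{j-1}$ for $j\ge2$. Hence $\dim S_j\ge jd-g+1$ for all $j\ge2$. By maximal rank, $C$ is projectively normal, and Lemma \ref{lem:conormal}(c) applies.

By (D3), it remains to check the hypotheses of Lemma \ref{lem:rank}, with $P=\emptyset$ and $n\ge s+1$. We have $\dim W-h^0(M)=\chi-h^0(T_C)$. This is non-negative, since $\chi\ge d$ when $g\le1$. Thus (1) holds, and $\dim W\ge5d-g+1$. Condition (3) follows from
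\[
3g\le(r-1)(s+1)-3s\le3(r-3)s.
\]

The triple $(d,g,r)=(10,6,5)$ violates \eqref{eq:num}. If $(d,g,r)=(7,2,5)$, then $C$ is cut out by quadrics, because $d\ge2g+2$. We may take $\beta=14$. Here $n=6$, $\deg M=35$, and $\dim W=37$, so (2) and (4) read $35\ge31$ and $124\ge120$.

In all other cases, $N$ satisfies interpolation. Its slope is
\[
\mu=\frac{(r+1)d+2g-2}{r-1}.
\]
A general effective divisor $D$ of degree $\lceil\mu\rceil-g+1$ has $\chi(N(-D))\le0$, so $H^0(N(-D))=0$. Riemann-Roch then shows that every subbundle of $N$ has slope at most $\beta:=\lceil\mu\rceil$.

By \eqref{eq:num},
\begin{align*}
(r-1)(5d-2g-2\mu)&=(3r-7)d-(2r+2)(g-1)-2(r-1)\\
&\ge\frac{r^2-4r+15}{r-1}\cdot d-2(r-1)\ge2d-2(r-1)>0.
\end{align*}
Therefore $2\beta<5d-2g+2$, which gives (2).

For (4), use $(r-1)n\ge3d$ and $(r-1)\beta\le(r+1)d+2g+r-4$. These give
\[
2\dim W+(r-3)((r-1)n+1)-2(r-1)(\beta+1)\ge(r-1)(d-3)-6(g-1).
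\]
If $r\ge7$, the right side is non-negative because $s\ge2$. If $r=5$ or $6$, then by \eqref{eq:num} it is at least $\frac52d-12$ or $\frac{13}{5}d-15$, respectively. These are positive because $d\ge r$.
\end{proof}

\section{Configurations of lines}\label{sec:lines}

\subsection{Setup}

Let $p_0,\dots,p_r$ be the standard basis of $\bC^{r+1}$, viewed also as points of $\bP^r$. Let $G$ be a connected graph whose vertices are $s+1$ of the indices $0,\dots,r$, and which has $d$ edges. We allow multiple edges, but no loops. A \emph{flag} is a pair $(a,e)$, where $a$ is an endpoint of the edge $e$.

Define a map $f\colon C_G\to\bP^r$ of degree $d$ and genus $g=d-s$ as follows. For each vertex $a$, take a projective line $C_a$ with coordinate $z$, contracted to $p_a$. For each edge $e$ joining $a$ and $b$, take a copy $C_e$ of the line through $p_a$ and $p_b$. Attach $C_e$ to $C_a$ at $z=\lambda_{a,e}$, where the numbers $\lambda_{a,e}\in\bC$ at each vertex are distinct.

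For $j\ge1$, we have $H^1(L^j)=0$. A section of $L^j$ is given freely by its values at the vertices, together with the coefficients of $x_a^lx_b^{j-l}$, for $0<l<j$, on each edge.

Smooth the nodes by the equations
\[
(z-\lambda_{a,e})\cdot(x_b/x_a)=\epsilon_{a,e}.
\]
This gives a family of curves $C_\epsilon$ over a polydisc in $\bC^{2d}$. When all $\epsilon_{a,e}$ are non-zero, the curve $C_\epsilon$ is smooth, and depends only on the products
\[
q_e=\epsilon_{a,e}\,\epsilon_{b,e}.
\]
Indeed, it is obtained by gluing $C_a$ to $C_b$ along $(z-\lambda_{a,e})(z'-\lambda_{b,e})=q_e$ for each $e$. Write $q=(q_e)_e$.

Since $H^1(f^*T)=0$, the space $\cM$ of maps $C_\epsilon\to\bP^r$ near $f$ is smooth over the polydisc. A form $F\in S_k$ defines a section $\sigma_F$ of the vector bundle on $\cM$ with fibers $H^0(L^k)$. Its zeros are the maps to $V(F)$. Fact (D3) gives the following criterion.
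\begin{enumerate}
\item[(D4)] A zero of $\sigma_F$ near $f$ is an unobstructed map if all $\epsilon_{a,e}$ are non-zero there, and $d\sigma_F$ is surjective on $\ker(dq)$.
\end{enumerate}

We now write down tangent vectors to $\cM$ at $f$. Choose vectors $w_a\in\bC^{r+1}$ with $x_a(w_a)=0$, and numbers $\epsilon_{a,e}$. Put
\[
y_a(z)=w_a+\sum_{e=ab}\frac{\epsilon_{a,e}\,p_b}{z-\lambda_{a,e}},
\]
where the sum is over the edges at $a$. Let $y_{a,e}$ be the constant term of the Laurent expansion of $y_a$ at $\lambda_{a,e}$. Over $\bC[t]/(t^2)$, consider the expressions
\[
p_a+ty_a(z)\quad\text{on }C_a,\qquad x_a(p_a+ty_{a,e})+x_b(p_b+ty_{b,e})\quad\text{on }C_e.
\]
They glue to a map from the curve with smoothing parameters $t\epsilon_{a,e}$. Indeed, with $u=x_b/x_a$, both agree near the node with the regular expression
\[
p_a+up_b+t\Bigl(y_a(z)-\frac{\epsilon_{a,e}p_b}{z-\lambda_{a,e}}+uy_{b,e}\Bigr).
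\]
If $F$ vanishes on $f(C_G)$, then the derivative of $\sigma_F$ along this tangent vector is the section $D(w,\epsilon)\in H^0(L^k)$ given by
\begin{equation}\label{eq:D}
D(w,\epsilon)|_{C_e}=dF_{x_ap_a+x_bp_b}(x_ay_{a,e}+x_by_{b,e}).
\end{equation}

\subsection{Cubics}

\begin{proposition}\label{prop:cubic}
Let $G$ be a connected graph with vertices $1,\dots,n$, where $3\le n\le r$, of one of the following types.
\begin{enumerate}
\item[(a)] $G$ is simple, and all valences are even.
\item[(b)] $G$ is obtained by doubling every edge of a simple graph that contains a triangle and has all valences at least 3.
\end{enumerate}
Let $X$ be a general cubic, and let $v_1,\dots,v_n\in X$ be general points. Then there is an unobstructed map from a smooth curve to $X$, with the genus and degree of $C_G$, whose image contains the $v_a$ and lies in their linear span.
\end{proposition}

\begin{proof}
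Take general $\lambda_{a,e}$, and let
\[
F=\sum_{1\le a<b<u\le r}c_{abu}x_ax_bx_u+x_0\sum_{a=1}^rx_a^2,
\]
with general coefficients. Extend $c_{abu}$ symmetrically, and by zero when an index is repeated. Along an edge $ab$, we have
\[
dF=(x_a^2+x_b^2)\,dx_0+x_ax_b\sum_uc_{abu}\,dx_u.
\]
By \eqref{eq:D}, after row operations the components of $D$ are
\begin{equation}\label{eq:cubic}
x_0(w_a)\quad\text{for each vertex }a,\qquad\sum_uc_{abu}\,x_u(y_{a,e})\quad\text{for each flag }(a,e=ab).
\end{equation}
Each involves the variables at only one vertex.

\emph{Step 1: $D$ is surjective.} At a vertex $a$, the matrix of the flag equations with respect to the variables $\epsilon_{a,e}$ has zero diagonal. Its entry for two different edges $e=ab$ and $e'=au$ is $c_{abu}/(\lambda_{a,e}-\lambda_{a,e'})$. In both (a) and (b), the edges at $a$ can be split into pairs, with the two edges of each pair leading to different neighbors. Let the two values of $\lambda$ in each pair collide at the same rate. After rescaling, the matrix tends to a direct sum of invertible $2\times2$ blocks. It is thus invertible for general $\lambda$.

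It follows that $D$ is surjective, and that the vectors $w_a$ with $x_0(w_a)=0$ can be prescribed arbitrarily on $\ker D$. The zero locus $\cM_F$ of $\sigma_F$ is therefore smooth at $f$. Evaluation at the points $\infty\in C_a$ is a submersion $\cM_F\to V(F)^n$ at $f$.

\emph{Step 2: the quadratic forms $q_e$ are algebraically independent on $\ker D$.} A general symmetric matrix with zero diagonal and size at least 2 is invertible. For fixed $a$, the linear forms $\sum_uc_{abu}x_u$ with $b\ne a$ are thus independent. In case (a), we can solve \eqref{eq:cubic} for the $w_a$ with arbitrary $\epsilon$, and the claim follows.

In case (b), orient the two copies of each edge in opposite directions. Fix $a$. For a neighbor $b$, write $\lambda_b,\epsilon_b$ for the parameters at $a$ of the edge $a\to b$, and $\lambda'_b,\epsilon'_b$ for those of the edge $b\to a$. The two flag equations say that the function $\sum_uc_{abu}x_u(y_a(z))$ vanishes at $\lambda_b$ and at $\lambda'_b$. Their divided differences form the system $A\epsilon+A'\epsilon'=0$, where $A,A'$ have zero diagonal and
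\[
A_{bu}=\frac{c_{abu}}{(\lambda_b-\lambda_u)(\lambda'_b-\lambda_u)},\qquad
A'_{bu}=\frac{c_{abu}}{(\lambda_b-\lambda'_u)(\lambda'_b-\lambda'_u)}.
\]
The remaining equations can again be solved for $w_a$.

As $\lambda'\to\lambda$, the matrices $A$ and $A'$ tend to the same invertible matrix. For general parameters, the system therefore reads $\epsilon=U\epsilon'$, where $U=-A^{-1}A'$ has non-zero diagonal entries. The matrix $U$ is not diagonal: for given $u$ there are at least two choices of $b\ne u$, and the ratio $A'_{bu}/A_{bu}$ depends on $b$. Permuting the neighbors acts transitively on the off-diagonal entries of $U$, viewed as rational functions of the parameters. Hence all entries of $U$ are non-zero.

Write $t_e$ for the smoothing parameter at the head of an oriented edge $e$. We have shown that the $t_e$ are independent linear forms on $\ker D$, and that $q_e=t_e\ell_e$. Here $\ell_e$ is a combination, with non-zero coefficients, of the $t_{e'}$ for the edges $e'$ entering the tail of $e$.

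Select one incoming edge at each vertex, so that the selected edges form an oriented triangle together with trees directed away from it. Let $\pi(e)$ be the selected edge entering the tail of $e$. If the selected variables are given larger weight than the others, then the initial form of $q_e$ is a non-zero multiple of $t_et_{\pi(e)}$. The map $\pi$ has exactly one cycle, of length 3, so its matrix does not have the eigenvalue $-1$. The exponent vectors of the monomials $t_et_{\pi(e)}$ are thus linearly independent. This proves the claim.

\emph{Step 3: conclusion.} By Step 2, the lowest-order terms of the functions $q_e$ on $\cM_F$ are algebraically independent. At a general point of $\cM_F$ near $f$, all $q_e$ are therefore non-zero and $q|_{\cM_F}$ is a submersion. Then $d\sigma_F$ is surjective on $\ker(dq)$, so this point is an unobstructed map by (D4). Since $h^0(L)=n$, its image lies in the span of its $n$ marked points.

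Transversality of $\sigma_F$, submersivity of evaluation, and unobstructedness all persist when $F$ is perturbed. The statement thus holds on a non-empty analytic open set of tuples $(X,v_1,\dots,v_n)$, and hence for a general tuple.
\end{proof}

\subsection{Quartics}

\begin{proposition}\label{prop:quartic}
Let $k=4$, $s\in\{r-1,r\}$, $g\ge0$, and $\chi\ge0$. Then some quartic contains a smooth, unobstructed curve of genus $g$ and degree $d$ that is non-special, is 2-normal, and spans a linear space of dimension $s$.
\end{proposition}

\begin{proof}
If $g=0$, apply Proposition \ref{prop:low}(a) with $m=1$. Assume from now on that $g\ge1$, so that $s+1\le d\le(r-1)(s+1)/2$.

\emph{Step 1: the graph.} Start with the complete graph on $0,\dots,s$. If $s=r$, delete the edges $\{0,5\},\{1,3\},\{2,4\}$, the edges $\{2j,2j+1\}$ with $6\le2j<r$, and also $\{r-1,r\}$ if $r$ is even. The resulting graph has $\lfloor(r-1)(s+1)/2\rfloor$ edges, and all valences are at most $r-1$. It contains the pentagon $01234$ and the edges $\{1,u\}$ for $5\le u\le s$. It stays connected when the edges of the pentagon are removed.

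Begin with these $s+1$ edges, and add others one at a time. We obtain a connected spanning subgraph $G$ with $d$ edges, whose edges outside the pentagon form a connected graph (possibly empty). For each vertex $a$, fix an index $a'\ne a$ in $\{0,\dots,r\}$ that is not adjacent to $a$.

By a theorem of Kotzig \cite{kotzig}, a connected simple graph with an even number of edges splits into paths with two edges. If $d$ is even, split $G$ in this way. If $d$ is odd, split it into the pentagon and such paths. A \emph{corner at $a$} is a pair of edges $\{ab,au\}$ in the same piece of this decomposition. Different corners at the same vertex are disjoint.

Let $\pi$ be the permutation of the edges that interchanges the two edges of each path and, if $d$ is odd, rotates the pentagon by one step. Each edge $e$ forms a corner with $\pi(e)$, at a vertex $a(e)$. Call the flags $(a(e),\pi(e))$ \emph{active}. Every edge has exactly one active flag.

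\emph{Step 2: the quartic.} Set
\[
F=\sum_{a=0}^s\bigl(x_a^2Q_a+\tau x_a^3x_{a'}\bigr),\qquad Q_a=\sum_{b<u}Q_a(b,u)\,x_bx_u.
\]
Here $Q_a(b,u)=Q_a(u,b)$ is zero if two of $a,b,u$ coincide, or if $\{ab,au\}$ is a corner. The other coefficients are general. The form $F$ vanishes on $f(C_G)$. Write $Q_a(b,y)=\sum_uQ_a(b,u)x_u(y)$. We need two properties.

First, if $\{ab,au\}$ is a corner, then $Q_b(a,u)\ne0$. Otherwise $\{ba,bu\}$ would also be a corner, and one piece of the decomposition would contain a triangle.

Second, for each $a$, the linear forms $x_{a'}$ and $Q_a(b,\cdot)$, for the neighbors $b$ of $a$, are independent. It suffices to show that the matrix $(Q_a(b,u))_{b,u\ne a,a'}$ is invertible. It has size $r-1\ge4$, and its prescribed zeros lie on the diagonal and along a matching. A complete graph on at least 4 vertices has a Hamiltonian cycle avoiding any given matching. This cycle contributes a monomial with coefficient $\pm2$ to the determinant.

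\emph{Step 3: the derivative.} We claim that, for suitable $\tau$ and $\lambda$, the map $D$ is surjective even when $\epsilon_{a,e}=0$ for all inactive flags. The value of $D$ at the vertex $a$ is $\tau x_{a'}(w_a)$. Divide these components by $\tau$, and let $\tau\to0$. By \eqref{eq:D}, the three remaining components on an edge $e=ab$ tend to
\begin{equation}\label{eq:quartic}
Q_a(b,y_{a,e}),\qquad Q_b(a,y_{a,e})+Q_a(b,y_{b,e}),\qquad Q_b(a,y_{b,e}).
\end{equation}

For each edge $e$, with $a=a(e)$ and $\pi(e)=au$, substitute
\[
\epsilon_{a,\pi(e)}=(\lambda_{a,e}-\lambda_{a,\pi(e)})\,\theta_e.
\]
Now let the two values of $\lambda$ at each corner collide. In the limit, $y_{a(e),e}=w_{a(e)}+\theta_ep_u$, while at the other end $b$ of $e$ we have $y_{b,e}=w_b$.

Since $Q_a(b,u)=0$, the variable $\theta_e$ occurs only in the middle component of \eqref{eq:quartic} for the edge $e$. Its coefficient there is $Q_b(a,u)\ne0$. The other components are the forms $x_{a'}(w_a)$ and $Q_a(b,w_a)$, which are independent by Step 2. The limiting map is thus surjective. The claim follows on choosing $\tau\ne0$ and distinct $\lambda$ close to the limit.

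\emph{Step 4: smoothing.} Since $G$ is simple, $C_G$ is $j$-normal for every $j\ge1$. Each map in $\cM$ close to $f$ is therefore linearly normal, 2-normal, and contained in a quartic $V(F')$ with $F'$ close to $F$.

Write $\epsilon_e$ and $\epsilon'_e$ for the parameters at the active and inactive flags of $e$. Choose such a map with $0<|\epsilon'_e|\ll|\epsilon_e|$ for all $e$. At this point, $\ker(dq)$ is close to the subspace on which all $d\epsilon'_e$ vanish. By Step 3 and (D4), the map is unobstructed in $V(F')$. Finally, a general line bundle of degree $d\ge g+3$ is very ample, so we may choose the map to be an embedding.
\end{proof}

\section{Curves on general hypersurfaces}\label{sec:existence}

We now prove Theorem \ref{thm:main}. Necessity was explained in the introduction, so assume that $\rho\ge0$ and $\chi\ge0$. By (D1), it is enough to find one non-degenerate, unobstructed map from a nodal curve.

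\subsection{Inductive steps}

Assume that $k\ge4$, and let $0\le j\le i$. A \emph{block of type $j$} is a rational normal curve of degree $j+k-2$ with $m=j+1$ marked points. There is one exception: if $i=j=1$, it is an elliptic normal curve of degree $r-1$ with $m=1$ marked point. Attaching a block along its marked points has the effect
\[
(g,s,\chi)\longmapsto\bigl(g+j,\ s+k-2,\ \chi+(k-2)(i-j)\bigr).
\]
Proposition \ref{prop:low} applies to every block, because $(k-2)(i-j)\ge\max\{0,2-j\}$ in the rational cases. Note that $m\le r-2$.

\begin{proposition}\label{prop:attach}
Let $C\subset\bP^r$ be a smooth, non-special, 2-normal curve whose span has dimension at least $r-1$. Let $F\in(I_C)_k$ be general, and let $P\subset C$ be a general set of $m$ points. Then $V(F)$ contains a block $B$ of type $j$ with marked points $P$, such that $B$ is unobstructed relative to $P$, and $B\cup C$ spans $\bP^r$.
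\end{proposition}

\begin{proof}
By (D1) and the irreducibility of $(I_C)_k\times C^m$, it suffices to find one such pair $(F,P)$.

Let $H=V(x_0)$ be a general hyperplane, and let $\Gamma=C\cap H$. Any $r-1$ points of $\Gamma$ are linearly independent. Since $C$ is 2-normal and non-special, $\Gamma$ imposes independent conditions on quadrics. Choose $P\subset\Gamma$ of size $m$, put $\Gamma'=\Gamma\setminus P$, and place a block $B\subset H$ with marked points $P$. Let $J$ be the ideal of $B$ in $H$.

We claim that $B$ can be positioned so that both $(J^2)_4$ and $J_3$ take arbitrary values on $\Gamma'$. First, $J_2$ surjects onto the first-order jets at a general point $o\in H$. This is clear if $B$ lies in a hyperplane of $H$. Otherwise, $B$ is a rational normal curve of degree $\delta=r-1\ge4$. In standard coordinates $z_0,\dots,z_\delta$, it lies on the quadrics
\[
z_2z_l-z_1z_{l+1}\ \ (l\ne1,\delta),\qquad z_2z_1-z_0z_3,\qquad z_2z_\delta-z_3z_{\delta-1}.
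\]
Their derivatives with respect to $z_2$ span the linear forms. This proves the assertion at the coordinate point of $z_2$, and hence at a general point. Taking products, we see that $(J^2)_4$ and $J_3$ surject onto the second-order jets at $o$.

Choose a hyperplane $\Pi\subset H$ that contains $P$ and avoids $\Gamma'$ and $o$. Regard $H\setminus\Pi$ as a vector space with origin $o$, and replace $B$ by its image under scaling by $t^{-1}$. This fixes $P$. As $t\to0$, the limits of $(J^2)_4$ and $J_3$ both contain all polynomials of degree at most 2 on $H\setminus\Pi$. These take arbitrary values on $\Gamma'$, so the claim holds for general $t$.

If $C$ is degenerate, we may also assume that $B$ is not contained in its span. For this, move $B$ slightly by an automorphism of $H$ fixing $P$.

Now take a general $F\in(I_B)_k$. By Proposition \ref{prop:low}, $B\subset V(F)$ is unobstructed relative to $P$. Sections of $N^\vee\otimes L^k$ on $B$ take arbitrary values on $P$; this follows from the descriptions of $N$ in the proof of that proposition. By Lemma \ref{lem:conormal}, each $dF_p|_H$, for $p\in P$, can thus be prescribed independently among the linear forms on $H$ vanishing on the tangent line to $B$ at $p$. These spaces have dimension $r-2\ge m$, so the forms $dF_p|_H$ are linearly independent.

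Replace $F(x)$ by $F(x+x_0w)$, where $w$ is a vector with $x_0(w)=0$. This substitution fixes $H$ pointwise. By the linear independence, we may choose $w$ so that $V(F)$ is tangent to $C$ at every point of $P$.

We finish with three modifications of $F$.
\begin{enumerate}
\item Subtract an element of $(J^2)_k$, so that $F$ vanishes on $\Gamma$. Then $F|_C=x_0u$, where $u\in H^0(C,L^{k-1})$ vanishes on $P$.
\item Subtract an element of $x_0J_{k-1}$, so that $u$ vanishes on all of $\Gamma$. Then $F|_C=x_0^2u'$, with $u'\in H^0(C,L^{k-2})$.
\item Subtract an element of $x_0^2S_{k-2}$, so that $F|_C=0$. This is possible because $C$ is $(k-2)$-normal.
\end{enumerate}
Each subtracted form lies in $I_B^2$. Thus $dF$ is unchanged along $B$, and $B$ remains unobstructed relative to $P$.
\end{proof}

\subsection{Hypersurfaces of degree at least 4}

\begin{proof}[Proof of Theorem \ref{thm:main} for $k\ge4$]
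We first list the base cases. If $k\ge5$ and $s\le r+k-3$, then \eqref{eq:chi} gives
\[
2d-g+1=d+s+1\le\frac{(r+k-2)(r+k-3)}{k-2}\le\frac{(r+3)(r+2)}{3}\le\binom{r+2}{2}.
\]
The second inequality holds because $(r+u)(r+u-1)/u$ is decreasing for $3\le u\le r-2$. Theorem \ref{thm:base} covers these cases, which include all cases with $d<g+r$. If $k=4$, then Proposition \ref{prop:quartic} supplies unobstructed curves with $s\in\{r-1,r\}$.

Suppose that $s$ lies above this range. Replace $(g,s)$ by $(g-j,s-k+2)$, where $j=\min\{g,i\}$. The inequality $\chi\ge0$ is preserved, since either $\chi$ is unchanged or the new genus is zero. Repeating this, we reach a base case, with $r\le s\le r+k-3$ if $k\ge5$, and $s\in\{r-1,r\}$ if $k=4$.

Let $C_0$ be the curve given by that base case. It is smooth, non-special, and 2-normal. A general $F\in(I_{C_0})_k$ makes $C_0$ unobstructed, and satisfies Proposition \ref{prop:attach} for every type of block. Undo each replacement by attaching a block of the corresponding type at general points of $C_0$. The resulting map has the required genus and degree, and is unobstructed by (D2).

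It is also non-degenerate. Indeed, $C_0$ is degenerate only if $k=4$ and the base case has $s=r-1$, and then at least one block has been attached.
\end{proof}

\subsection{Cubics}

\begin{proof}[Proof of Theorem \ref{thm:main} for $k=3$]
Let $X$ be a general cubic, and let $1\le m\le r-1$ and $m\le\delta\le r$. Through $m$ general points of $X$ there passes a rational normal curve of degree $\delta$ that is unobstructed relative to those points. For $\delta=1$, this is the freeness of lines through a general point. For $\delta\ge2$, it follows from (D1) and Proposition \ref{prop:low}(a), since
\[
(r-2)\delta-(r-1)(m-1)\ge r-1-m\ge\max\{0,3-m\}.
\]
If $g=0$, we conclude by attaching $d-r$ lines to such a curve of degree $r$.

Let $g\ge1$, and recall that $s\ge r$. We claim that there is a graph as in Proposition \ref{prop:cubic}, with $n$ vertices and genus $g_0$, and an expression
\begin{equation}\label{eq:genus}
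g=g_0+\sum_{\nu=0}^{s-r}(m_\nu-1),\qquad1\le m_\nu\le\min\{n,r-1\}.
\end{equation}

If $g>(r-1)^2$, take the double of the complete graph $K_r$, which has $g_0=(r-1)^2$. The inequality $\chi\ge0$ says that $g-g_0\le(s-r+1)(r-2)$, so \eqref{eq:genus} can be solved.

If $g\le(r-1)^2$, use the following graphs, all of which have $n\ge4$.
\begin{itemize}
\item The pentagon, two triangles with a common vertex, and $K_5$. Their genera are $1,2,6$.
\item The double of $K_4$, of genus 9.
\item For $5\le n\le r$, the doubles of the graphs lying between the wheel on $n$ vertices and $K_n$. Their genera are $3n-3,3n-1,\dots,(n-1)^2$.
\end{itemize}
These genera run from 1 to $(r-1)^2$, with consecutive values differing by at most 4. We can thus solve \eqref{eq:genus} with $m_0\le4$ and all other $m_\nu=1$. This proves the claim.

Choose general points $v_1,\dots,v_{m_0}\in X$, and a rational normal curve $B_0$ of degree $r-n+m_0$ through them, as above. Then choose general points $v_{m_0+1},\dots,v_n\in X$. Together with $B_0$, they span $\bP^r$. Let $C_0\to X$ be a map through $v_1,\dots,v_n$ given by Proposition \ref{prop:cubic}, and attach $B_0$ at the first $m_0$ points.

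For $1\le\nu\le s-r$, attach a rational normal curve of degree $m_\nu$ at $m_\nu$ new points of $C_0$. Choosing these points close to those mapping to $v_1,\dots,v_{m_\nu}$ ensures that such a curve exists and is unobstructed relative to them.

The resulting map is non-degenerate, and is unobstructed by (D2). Its genus is $g$, by \eqref{eq:genus}. Its degree exceeds its genus by $(n-1)+(r-n+1)+(s-r)=s$, so its degree is $d$.
\end{proof}

\begin{thebibliography}{Wah97}

\bibitem[CR19]{cr}
I.~Coskun and E.~Riedl.
Normal bundles of rational curves on complete intersections.
\emph{Commun. Contemp. Math.}, 21(2), 2019.

\bibitem[EH83]{eh}
D.~Eisenbud and J.~Harris.
Divisors on general curves and cuspidal rational curves.
\emph{Invent. Math.}, 74:371--418, 1983.

\bibitem[GH80]{gh}
P.~Griffiths and J.~Harris.
On the variety of special linear systems on a general algebraic curve.
\emph{Duke Math. J.}, 47:233--272, 1980.

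\bibitem[Gie82]{gieseker}
D.~Gieseker.
Stable curves and special divisors: Petri's conjecture.
\emph{Invent. Math.}, 66:251--275, 1982.

\bibitem[Gre84]{green}
M.~Green.
Koszul cohomology and the geometry of projective varieties.
\emph{J. Differential Geom.}, 19:125--171, 1984.

\bibitem[JLR26]{jlr}
E.~Jovinelly, B.~Lehmann, and E.~Riedl.
Finding large families of rational curves through Bend-and-Break, 2026.
arXiv:2608.27696.

\bibitem[Kot57]{kotzig}
A.~Kotzig.
From the theory of finite regular graphs of degree three and four.
\emph{\v{C}asopis P\v{e}st. Mat.}, 82:76--92, 1957.

\bibitem[Lar17]{larson}
E.~Larson.
The maximal rank conjecture, 2017.
arXiv:1711.04906.

\bibitem[Lia26]{lian}
C.~Lian.
General curves on smooth quadric hypersurfaces, 2026.
arXiv:2611.23141.

\bibitem[LV23]{lv}
E.~Larson and I.~Vogt.
Interpolation for Brill-Noether curves.
\emph{Forum Math. Pi}, 11:Paper No. e25, 2023.

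\bibitem[Mio25]{mioranci}
L.~Mioranci.
Restricted tangent bundle of rational curves on projective hypersurfaces, 2025.
arXiv:2507.13927.

\bibitem[Ran22]{ran}
Z.~Ran.
Interpolation of curves on Fano hypersurfaces, 2022.
arXiv:2201.09793.

\bibitem[Ver02]{vermeire}
P.~Vermeire.
On the regularity of powers of ideal sheaves.
\emph{Compositio Math.}, 131:161--172, 2002.

\bibitem[Wah97]{wahl}
J.~Wahl.
On cohomology of the square of an ideal sheaf.
\emph{J. Algebraic Geom.}, 6:481--511, 1997.

\end{thebibliography}

\end{document}
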